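\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\P{{\bf P}}
\def\Ad{{\mathbb A}}
\def\Pic{{\rm Pic}}\def\NS{{\rm NS}}\def\End{{\rm End}}
\def\Tr{{\rm Tr}}\def\val{{\rm val}}\def\Eff{\Lambda_{\rm eff}}
\newcommand{\num}[1]{\bigskip\noindent{\bf #1}\quad}
\newcommand{\st}[2]{\medskip\noindent{\bf #1}\quad{\it #2}\medskip}
\def\pf{{\em Proof.} }
\def\qed{\hfill$\Box$}

\title{Irrational growth exponents\\ for rational points of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\num{1.1}
Fix a number field $F$, a smooth projective variety $X$ over $F$ and a big line bundle $L$ on $X$, with a height function $H_L$. For $U\subset X(F)$ put
$$N(U,L,B)=\#\{x\in U\mid H_L(x)\le B\},\qquad \zeta(U,L,s)=\sum_{x\in U}H_L(x)^{-s}.$$
The Fujita invariant of $L$ is
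$$a(L)=\inf\{s\mid sL+K_X\in\Eff(X)\},$$
where $\Eff(X)\subset\NS(X)_\R$ is the pseudo-effective cone. Following Batyrev and Manin \cite{BM}, one expects on varieties with many rational points that
\begin{equation}\label{exp}
\lim_{B\to\infty}\frac{\log N(U,L,B)}{\log B}=a(L),
\end{equation}
where $U$ is the complement of a suitable closed, or thin, subset.

This was proposed for ample $L$. It has been proved for all big $L$ on flag varieties \cite{FMT}, toric varieties \cite{BT}, toric bundles over flag varieties \cite{ST} and compactifications of vector groups \cite{CT2}; see \cite{TTT} for recent results on other groups. In these cases the order of growth is $B^a(\log B)^{b-1}$, with $a$ rational and $b$ an integer.

If $X$ is uniruled and $L$ is big and nef, then $a(L)$ is rational (\cite{BCHM}, cf.\ \cite{HTT}). Without nefness it can be irrational, by an example of Cutkosky (\cite{Cu}, Example 1.6; \cite{HTT}, Example 2.6). Lehmann, Sengupta and Tanimoto \cite{LST} raise the problem of the growth of rational points for big line bundles, and note that in this example the whole set of rational points is thin. As far as we know, two basic questions were open. Can the number of rational points grow with an irrational exponent, in particular on a rationally connected variety and outside every thin set? And is the order of growth always of the form $B^a(\log B)^{b-1}$? We answer both.

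\num{1.2}
Our varieties are toric bundles $\pi:X\to Y$. They compactify a torsor $X^o\to Y$ under a split torus $T$. The results are as follows.

\medskip
(I) {\it For every real algebraic number $\alpha>0$ there is a smooth projective rational variety over $\Q$ with a big line bundle whose growth exponent is $\alpha=a(L)$. This holds over every number field and after the removal of any thin set. The value $2+\sqrt2$ occurs on a rational threefold} (Theorem 6.5).

\medskip
(II) {\it Formula $(\ref{exp})$ holds for every big line bundle on every toric bundle over an abelian variety, over all sufficiently large number fields} (Theorem 5.1).

\medskip
(III) {\it For such bundles over $\Q$, the factor $N(X^o,L,B)/B^{a(L)}$ can reproduce the counting function of any system of quadratic Diophantine equations. In particular, the order of growth can be $B\log\log B$, and no algorithm decides whether it is $B^{a(L)}$} (Theorem 7.2, Corollary 7.3).

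\medskip
An irrational value of $a(L)$ forces $L$ not to be nef. Nothing here contradicts the conjectures for ample heights.

\num{1.3}
We count fiber by fiber. The height on the fiber over $y\in Y(F)$ is a toric height translated by an adelic point of $T$. The sum over the fiber is bounded uniformly in this translation. Twisting by real characters of $T$ then shows that a fiber contributes, roughly, the exponential of a piecewise linear function of the heights of $y$. By choosing the torsor and $L$ one can make it expensive for these heights to violate prescribed linear relations.

On an abelian variety, heights are quadratic forms and rational points are too few to affect the exponent. The exponent is therefore the maximum of a ratio of linear forms on a slice of a cone of positive semi-definite matrices. Such a maximum can be any positive algebraic number.

To obtain rational varieties we replace the base by a power of the rational surface $(E\times E)/\mu_4$, where $E$ is the curve $y^2=x^3+x$. Its rational points come from the quartic twists of $E$. We add to $L$ a multiple of the exceptional divisor, which bounds the conductor of the twist, and the sum over all twists then converges. For the lower bound we move an arbitrary general rational point along an elliptic curve which misses the exceptional divisor. This gives the full exponent in every $v$-adic neighborhood, and hence outside every thin set.

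\num{1.4}
The description of heights on the fibers by adelic translation and the uniform bound for the fiber sums are due to Strauch and Tschinkel \cite{ST}; arbitrary bases are considered in \cite{CT1}. Bundles over abelian varieties were used to produce irrational geometric invariants by Cutkosky \cite{Cu}, and divisors on toric bundles are studied by Nakayama (\cite{Na}, Ch.\ IV).

Sections 2 and 3 treat abelian and toric varieties, and section 4 derives upper and lower bounds for toric bundles over any base. Results (II), (I) and (III) are proved in sections 5, 6 and 7. The estimate for quartic twists which is needed in section 6 is postponed to section 8.

\bigskip\noindent{\bf Some notations.}\quad
Varieties are geometrically integral. The absolute values $|\cdot|_v$ of $F$ are the moduli of the local fields, $q_v$ is the size of the residue field at a finite place, and $\Ad$ is the adele ring. For a finite set $S$ of places, $F_S=\prod_{v\in S}F_v$ and $\Ad=F_S\times\Ad^S$. Heights are taken relative to $F$. The function $h_L=\log H_L$ is defined up to $O(1)$ for $L\in\Pic(X)_\R$ and is linear in $L$; our results do not depend on the choice. For a subvariety $U$ we write $N(U,L,B)$ for $N(U(F),L,B)$, and likewise for $\zeta$. Thin sets are understood in the sense of \cite{Se}.

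\section{Abelian varieties}

\num{2.1}
Let $A$ be an abelian variety over $F$. The cone $\Eff(A)$ is the closure of the ample cone. For $M\in\Pic(A)_\R$ the height $h_M$ on the finitely generated group $A(F)$ is the sum of a quadratic form $q_M$, a linear form and a bounded function (\cite{BG}, Ch.\ 9). The form $q_M$ depends linearly on the numerical class of $M$. It is positive definite on $A(F)\otimes\R$ when $M$ is ample, and $q_{f^*M}(P)=q_M(fP)$ for endomorphisms $f$. In particular,
\begin{equation}\label{theta}
\sum_{P\in A(F)}\exp(-h_M(P))<\infty\qquad\mbox{for ample }M.
\end{equation}
Each $P\in A(F)$ gives a linear form $\beta_P:M\mapsto q_M(P)$ in the dual cone $\Eff(A)^\vee$. For fixed $P'\in A(F)$ and $\tau=1,2,\dots$ we have
\begin{equation}\label{quad}
h_M(P'+\tau P)=\tau^2\beta_P(M)+O(\tau).
\end{equation}

\num{2.2}
A point is called {\it non-degenerate} if it generates a Zariski dense subgroup of $A$. Such a point exists over a finite extension of $F$ (\cite{HT}, \S3).

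\st{Proposition 2.2}{If $A(F)$ contains a non-degenerate point $P_0$, then the positive multiples of the forms $\beta_P$, $P\in A(F)$, are dense in $\Eff(A)^\vee$.}

\pf Fix an ample line bundle $\Theta$, and let $\dagger$ be its Rosati involution on ${\cal E}=\End_F(A)\otimes\R$. We use the following facts (\cite{Mu}, \S\S20, 21). The form $\Tr(ff^\dagger)$ is positive definite. The space $\NS(A)_\R$ is identified with the space of symmetric elements $\phi\in{\cal E}$, so that $\Theta$ corresponds to $1$, pull-back by $f$ to $\phi\mapsto f^\dagger\phi f$, and ample classes to elements with positive eigenvalues. (The identification is valid over $F$, since twice a symmetric homomorphism $A\to A^\vee$ comes from a pull-back of the Poincar\'e bundle.) Thus ${\cal E}$ is an algebra of operators on a Euclidean space, closed under adjoints, and the spectral calculus applies.

Every linear form on $\NS(A)_\R$ is $\phi\mapsto\Tr(\phi b)$ for a unique symmetric $b$. If the form lies in $\Eff(A)^\vee$, then $b\ge0$, as one sees by taking for $\phi$ the spectral projections of $b$. Let $u$ correspond to $\beta_{P_0}$. Then
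$$\beta_{fP_0}(\phi)=\Tr(\phi\,fuf^\dagger)\qquad(f\in\End_F(A)).$$
The map $f\mapsto fP_0$ is injective, and remains so after tensoring with $\R$. Hence $\Tr(fuf^\dagger)=q_\Theta(fP_0)$ is positive for all non-zero $f\in{\cal E}$, and $u$ has positive eigenvalues. Given $b\ge0$, the element $f=b^{1/2}u^{-1/2}$ satisfies $fuf^\dagger=b$. Approximate it by elements of $\End_F(A)\otimes\Q$ and clear denominators. \qed

\section{Toric varieties}

\num{3.1}
Let $T={\bf G}_m^k$ with $k\ge1$. Let $\Sigma$ be a fan in $\R^k$ which defines a smooth projective toric variety $X_\Sigma$, and let $\Sigma_1\subset\Z^k$ be the set of primitive generators of its rays. Expanding $u\in\R^k$ in the generators of a cone which contains it, we write
$$u=\sum_{e\in\Sigma_1}\delta_e(u)\,e.$$
The functions $\delta_e$ are non-negative, piecewise linear, Lipschitz, and integral on $\Z^k$. For $t\in T(F_v)$ put $\val_v(t)=(-\log|t_j|_v)_j\in\R^k$. For $g\in T(\Ad)$ put
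$$h_e(g)=\sum_v\delta_e(\val_v g_v),\qquad \deg g=\sum_v\val_vg_v=\sum_eh_e(g)\,e.$$
The map $\deg:T(\Ad)/T(F)\to\R^k$ is well defined and proper.

\num{3.2}
The next bound is obtained in \cite{ST} from Poisson's formula (proof of Proposition 4.4 there). We give a direct argument, along the lines of their Proposition 3.4.

\st{Proposition 3.2}{Let $\sigma_e>1$ for all $e\in\Sigma_1$. Then
$$\sup_{g\in T(\Ad)}\ \sum_{t\in T(F)}\exp\Big(-\sum_e\sigma_eh_e(gt)\Big)<\infty.$$}

\pf The function $f=\exp(-\sum\sigma_eh_e)$ is a product of local factors. At an archimedean place the factor decays exponentially in $\val_v$ and is integrable. At a finite place, if the maximal compact subgroup has volume one, its integral is
$$\sum_{u\in\Z^k}q_v^{-\sum\sigma_e\delta_e(u)}\le\prod_e(1-q_v^{-\sigma_e})^{-1}.$$
So $f$ is integrable on $T(\Ad)$. Choose a compact neighborhood $V$ of $1$ whose translates by $T(F)$ are disjoint. Since the $\delta_e$ are Lipschitz, $f(g)\ll f(gu)$ uniformly for $g\in T(\Ad)$ and $u\in V$. Therefore
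$$\sum_tf(gt)\ll\sum_t\int_{gtV}f\le\int_{T(\Ad)}f.$$
\qed

\num{3.3}
For the lower bound we need points with prescribed heights and local conditions.

\st{Proposition 3.3}{Let $S$ be a finite set of finite places and $K\subset T(F_S)$ a compact open subgroup. There is $C>0$ with the following property. Let $g\in T(\Ad)$ have $g_v=1$ for $v\in S$, and let $d_e\ge C$ be real numbers with $\sum d_ee=\deg g$. Then at least $C^{-1}\prod_e(\exp(d_e)/d_e)$ elements $t\in T(F)\cap K$ satisfy $|h_e(gt)-d_e|\le C$ for all $e$.}

\pf By weak approximation, the images of the sets $K\times V$, with $V\subset T(\Ad^S)$ open and relatively compact, cover $T(\Ad)/T(F)$. So one of them covers the compact set $\{|\deg|\le\sum_e|e|\}$. Fix this $V$, and a finite set $S'$ containing $S$ and the archimedean places such that $\val_v$ vanishes on $V$ for $v\notin S'$.

Choose distinct places $v_e\notin S'$ with $d_e<\log q_{v_e}\le d_e+1$. By the prime ideal theorem there are $\gg\prod(\exp(d_e)/d_e)$ choices if $C$ is large. Let $z\in T(\Ad)$ have as its $v_e$-component the value of the cocharacter $e$ at a uniformizer, and all other components $1$. Then $|\deg(gz^{-1})|\le\sum|e|$, so $gtz^{-1}\in K\times V$ for some $t\in T(F)$.

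This $t$ lies in $K$. The vector $\val_v(gt)$ is bounded for $v\in S'$, equals $(\log q_{v_e})e$ for $v=v_e$, and vanishes elsewhere. Hence $h_e(gt)=d_e+O(1)$, and $t$ determines the places $v_e$. \qed

\section{Toric bundles}

\num{4.1}
Let $Y$ be a smooth projective variety over $F$ with line bundles $M_1,\dots,M_k$. The fiber product $X^o$ of the complements of their zero sections is a $T$-torsor over $Y$. The associated {\it toric bundle} is
$$\pi:X=X^o\times^TX_\Sigma\longrightarrow Y.$$
It is smooth, projective and Zariski locally trivial. Each $e=(e_1,\dots,e_k)\in\Sigma_1$ gives a boundary divisor $D_e$. The tautological section of $\pi^*M_j$ over $X^o$ vanishes to order $e_j$ along $D_e$, so that
\begin{equation}\label{rel}
\sum_ee_jD_e=\pi^*M_j\quad\mbox{in }\Pic(X).
\end{equation}
If $X_\Sigma=(\P^1)^k$ we call $X$ the {\it product bundle} of the $M_j$. Its boundary divisors are denoted by $D_j^\pm$, with $D_j^+-D_j^-=\pi^*M_j$.

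\num{4.2}
We recall the geometry of $X$ (cf.\ \cite{Na}, \cite{CT1}, and \cite{ST}, Proposition 4.2).

\st{Proposition 4.2}{a) $\Pic(X)$ is generated by $\pi^*\Pic(Y)$ and the $D_e$. The space $\NS(X)_\R$ is the quotient of $\R^{\Sigma_1}\oplus\NS(Y)_\R$ by the relations $(\ref{rel})$.

b) $K_X=\pi^*K_Y-\sum_eD_e$.

c) $\Eff(X)$ is the image of $\R_{\ge0}^{\Sigma_1}\times\Eff(Y)$, and its interior is the image of the interior.}

\pf a) The $D_e$ generate the Picard group of the generic fiber, and vertical divisors are pull-backs. If $\sum\varphi_eD_e+\pi^*M$ is numerically trivial, restriction to a fiber shows that $\varphi_e$ is a linear function of $e$. Using (\ref{rel}) we may assume $\varphi=0$, and then $M$ is numerically trivial.

b) The invariant volume form on the fibers of $X^o$ has a simple pole along each $D_e$.

c) By a), every line bundle has a $T$-linearization. So every effective divisor is equivalent to a $T$-invariant one, that is, to a non-negative combination of the $D_e$ and of pull-backs of effective divisors. The kernel in a) meets the closed cone $\R_{\ge0}^{\Sigma_1}\times\Eff(Y)$ only in $0$, because $\Sigma$ is complete. Hence the image of this cone is closed. The statement on interiors holds for any linear surjection. \qed

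\medskip
By a), the linear forms on $\NS(X)_\R$ are the pairs $(d,\beta)$, with $d\in\R^{\Sigma_1}$ and $\beta$ a linear form on $\NS(Y)_\R$, such that
$$\sum_ed_e\,e=(\beta(M_1),\dots,\beta(M_k)).$$
We call such pairs {\it compatible}. The value on $L=\sum\varphi_eD_e+\pi^*L_0$ is
$$(d,\beta)\cdot L=\sum_e\varphi_ed_e+\beta(L_0).$$
The form is non-negative on $\Eff(X)$ exactly when $d\ge0$ and $\beta\in\Eff(Y)^\vee$. The vectors $e$ span $\R^k$ and satisfy a relation with strictly positive coefficients. This has the following consequence.

\medskip\noindent
$(*)$\quad If $(d,\beta)$ is compatible, $d\ge0$ and $\beta'\to\beta$, then there are $d'\to d$ with $(d',\beta')$ compatible and all $d'_e>0$.

\num{4.3}
Choose adelic metrics on the $M_j$, given at the finite places by integral models. A point $x\in X^o(F_v)$ is a tuple of non-zero vectors $x_j$ in the fibers of the $M_j$. Put $\val_v(x)=(-\log\|x_j\|_v)_j$. For $x\in X^o(F)$ let
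$$h_e(x)=\sum_v\delta_e(\val_vx).$$
In local trivializations the summands differ from the toric local heights by bounded functions, which vanish for almost all $v$. So $h_e$ is a height for $D_e$. For $y=\pi(x)$ we have
\begin{equation}\label{deg}
\sum_eh_e(x)\,e=(h_{M_1}(y),\dots,h_{M_k}(y)).
\end{equation}
There is $g\in T(\Ad)$ with $\val_vg_v=\val_vx$ for all $v$. The rational points of $X^o$ over $y$ are the $xt$ with $t\in T(F)$, and $h_e(xt)=h_e(gt)$. Proposition 3.2 therefore gives:

\st{Proposition 4.3}{Suppose that $sL=\sum\sigma_eD_e+\pi^*M$ in $\Pic(X)_\R$ with all $\sigma_e>1$. Then for every open $V\subset Y$
$$\zeta(X^o\cap\pi^{-1}V,L,s)\ll\sum_{y\in V(F)}\exp(-h_M(y)).$$}

\num{4.4}
We turn to lower bounds. Let $L=\sum\varphi_eD_e+\pi^*L_0$.

\st{Proposition 4.4}{Let $S$ be a non-empty finite set of finite places and $\Omega\subset X^o(F_S)$ an open neighborhood of a point $x_0\in X^o(F)$. There is a neighborhood $\Omega'\subset Y(F_S)$ of $\pi(x_0)$ with the following property. Let $(d,\beta)$ be compatible, with all $d_e>0$ and $\kappa=(d,\beta)\cdot L>0$. Suppose that $y_1,y_2,\ldots\in Y(F)\cap\Omega'$ satisfy
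$$h_M(y_\tau)=\tau^2\beta(M)+O(\tau)\qquad\mbox{for }M=L_0,M_1,\dots,M_k.$$
Then
$$\liminf_{B\to\infty}\frac{\log N(X(F)\cap\Omega,L,B)}{\log B}\ge\frac1\kappa\sum_ed_e.$$}

\pf Choose a section $\iota$ of $X^o$ through $x_0$ over a Zariski open subset of $Y$. Choose a compact neighborhood $\Omega'$ of $\pi(x_0)$ in its domain and a compact open subgroup $K\subset T(F_S)$ with $\iota(\Omega')K\subset\Omega$.

Let $g_\tau\in T(\Ad)$ be $1$ at $S$ and have the same $\val_v$ as $\iota(y_\tau)$ elsewhere. For $v\in S$ the function $\val_v\circ\iota$ is bounded on $\Omega'$. Hence $\deg g_\tau=\tau^2\sum d_ee+O(\tau)$ by (\ref{deg}), and we can write $\deg g_\tau=\sum d_{e,\tau}e$ with $d_{e,\tau}=\tau^2d_e+O(\tau)$.

For large $\tau$, Proposition 3.3 provides at least $\exp(\tau^2\sum d_e-O(\tau))$ rational points $x=\iota(y_\tau)t\in\Omega$ with $h_e(x)=\tau^2d_e+O(\tau)$. They satisfy $h_L(x)\le\kappa\tau^2+C\tau$ for a constant $C$. Take the largest $\tau$ with $\kappa\tau^2+C\tau\le\log B$. \qed

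\section{The abscissa of convergence}

\num{5.1}
For an abelian base the two bounds of section 4 agree.

\st{Theorem 5.1}{Let $X$ be a toric bundle over an abelian variety $A$ over $F$, and let $L$ be a big line bundle on $X$.

a) The series $\zeta(X^o,L,s)$ converges for $s>a(L)$.

b) If $A(F)$ contains a non-degenerate point, then $(\ref{exp})$ holds for every dense open $U\subset X^o$.}

\pf Restriction to a fiber shows that $a(L)>0$.

a) For $s>a(L)$ the class $sL+K_X$ is big. By Proposition 4.2 we can use (\ref{rel}) to write $sL=\sum\sigma_eD_e+\pi^*M$, with $\sigma_e>1$ and $M$ ample. Apply Proposition 4.3 and (\ref{theta}).

b) The upper bound follows from a). Let $0<s<a(L)$. Some linear form $(d,\beta)$ is non-negative on $\Eff(X)$ and negative on $sL+K_X$. The latter means that
$$s\,(d,\beta)\cdot L<\sum_ed_e.$$
By Proposition 2.2 and $(*)$ we may assume, after rescaling, that $\beta=\beta_P$ with $P\in A(F)$ and that all $d_e>0$. Then $(d,\beta)\cdot L>0$, because $L$ is big.

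Since $A(F)$ is Zariski dense, there is $x_0\in U(F)$. Take $S=\{v\}$ for a finite place $v$ and $\Omega=U(F_v)$, and let $\Omega'$ be as in Proposition 4.4. The group $A(F_v)$ is profinite. So for some integer $\ell\ge1$ all the points $y_\tau=\pi(x_0)+\tau\ell P$ lie in $\Omega'$. By (\ref{quad}), Proposition 4.4 applies to $\ell^2(d,\beta)$. It shows that the lower limit in (\ref{exp}) exceeds $s$. \qed

\section{Rational varieties}

\num{6.1}
Let $E_D$ be the elliptic curve $y^2=x^3+Dx$, and put $E=E_1$. The group scheme $\mu_4$ acts on $E$ over $\Q$ by $\xi(x,y)=(\xi^2x,\xi^3y)$. Its diagonal action on $E^2$ is free outside the finite set $E[2]^2$. Put
$$W=E^2/\mu_4,\qquad W^o=(E^2-E[2]^2)/\mu_4.$$
Let $Z\to W$ be the minimal resolution, and let $R=Z-W^o$ be the reduced exceptional divisor. The square of the invariant $2$-form of $E^2$ descends to $W^o$. Hence $2K_Z$ is equivalent to a divisor supported on $R$.

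The surface $Z$ is rational over $\Q$. Indeed, it is birational to the quotient of the variety $\{y_i^2=x_i^3+Dx_i,\ i=1,2\}$ by ${\bf G}_m$, which acts on $x_i,y_i,D$ with weights $2,3,4$. The functions $s_i=y_i/x_i$ have weight one, and $D=s_i^2x_i-x_i^2$. Normalizing $s_1=1$ and writing $x_2=ux_1$, we get $x_1=(1-s_2^2u)/(1-u^2)$. Thus the function field is $\Q(s_2,u)$.

For $D\in F^*$, a fourth root of $D$ gives an isomorphism $E_D\simeq E$. The resulting map $E_D^2\to W$ is defined over $F$. The fiber of $E^2$ over $w\in W^o(F)$ is a $\mu_4$-torsor. By Kummer theory, $w$ is the image of a point $(P,Q)\in E_D(F)^2$, where $D\in F^*/F^{*4}$ corresponds to this torsor.

\num{6.2}
The function $x^2:E\to\P^1$ is $\mu_4$-invariant and has degree $4$. Evaluating it at $P$, $Q$ and $P+Q$ gives three morphisms $W\to\P^1$. Let ${\cal O}_P,{\cal O}_Q,{\cal O}_{P+Q}$ be the pull-backs of ${\cal O}(1)$ to $Z$, and put
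$$G_0=2{\cal O}_P,\qquad G_1={\cal O}_{P+Q}-{\cal O}_P-{\cal O}_Q,\qquad G_2=2{\cal O}_Q.$$
Let $\langle\,,\rangle$ be the N\'eron--Tate pairing on $E(\bar F)$. We scale it so that $|P|^2=\langle P,P\rangle$ is the quadratic part of the height of a divisor of degree $8$. If $w$ is the image of $(P,Q)$, then up to $O(1)$
\begin{equation}\label{gram}
h_{G_0}(w)=\langle P,P\rangle,\qquad h_{G_1}(w)=\langle P,Q\rangle,\qquad h_{G_2}(w)=\langle Q,Q\rangle.
\end{equation}

Let $(a,b)\in\Z^2$ and suppose that $bP-aQ\notin E[2]$. The curve $u\mapsto(P+au,Q+bu)$ then misses $E[2]^2$, so it defines a morphism
$$\gamma:E\to W^o\subset Z.$$
A line bundle $M$ on $Z$ pulls back to $E^2-E[2]^2$ and extends uniquely to $E^2$. By the theorem of the cube, $\frac18\deg\gamma^*M$ is a quadratic form in $(a,b)$, independent of $(P,Q)$. Denote its value at ${\bf v}\in\R^2$ by $\beta_{\bf v}(M)$. For fixed $(a,b)\neq0$ the curves $\gamma$ cover a dense subset of $Z$. By homogeneity and continuity, $\beta_{\bf v}\in\Eff(Z)^\vee$ for all ${\bf v}$. We have
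$$\beta_{(a,b)}(G_j)=a^{2-j}b^j,\qquad\beta_{\bf v}(R)=\beta_{\bf v}(K_Z)=0.$$

Call a real combination $M$ of $G_0,G_1,G_2$ {\it semi-positive} (resp.\ {\it positive}) if the form ${\bf v}\mapsto\beta_{\bf v}(M)$ is positive semi-definite (resp.\ definite). A semi-positive class is a sum of classes $b^2G_0-2abG_1+a^2G_2$ with $a,b$ real. These are nef: they come from $W$, and for integral $a,b$ their pull-back to $E^2$ is the pull-back of a divisor of degree $8$ under $(P,Q)\mapsto bP-aQ$. By (\ref{gram}) their heights are bounded below. A positive class is the sum of a semi-positive one and of $\epsilon(G_0+G_2)$ for some $\epsilon>0$, and it is therefore big.

In section 8 we show that, for every number field $F$ and every $\epsilon>0$,
\begin{equation}\label{twists}
\sum_{w\in W^o(F)}\exp\big(-\epsilon h_{G_0+G_2}(w)-4h_R(w)\big)<\infty.
\end{equation}

\num{6.3}
Let $Y=Z^I$ for a finite set $I$. Since $Z$ is rational, $\Pic(Y)=\Pic(Z)^I$. Write $G_{i,j}$ for the class $G_j$ on the $i$-th factor, ${\cal G}$ for the real span of the $G_{i,j}$, and $R_Y$ for the sum of the divisors $R$ on all factors. A class in ${\cal G}$ is called (semi-)positive if each of its components is. For ${\bf v}=({\bf v}_i)\in(\R^2)^I$ let $\beta_{\bf v}\in\Eff(Y)^\vee$ be the sum of the forms $\beta_{{\bf v}_i}$ on the factors.

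Let $X\to Y$ be a toric bundle over $\Q$ with all $M_j\in{\cal G}$. It is a rational variety. Put $U=X^o\cap\pi^{-1}((W^o)^I)$.

\st{Proposition 6.3}{Let $L'$ be a line bundle on $X$ and $\alpha>0$. Suppose that

{\rm(i)} $L'=\sum\varphi_eD_e+\pi^*\Theta$ in $\Pic(X)_\R$, with all $\varphi_e>0$ and $\Theta\in{\cal G}$ positive;

{\rm(ii)} $\alpha L'=\sum\sigma_eD_e+\pi^*\Psi$ in $\Pic(X)_\R$, with all $\sigma_e\ge1$ and $\Psi\in{\cal G}$ semi-positive;

{\rm(iii)} there is a compatible pair $(d,\beta_{\bf v})$ with $d\ge0$, $d\ne0$ and $\sum d_e=\alpha\,(d,\beta_{\bf v})\cdot L'$.

\noindent
Then for every large integer $\lambda$ the line bundle $L=L'+\lambda\pi^*R_Y$ is big and $a(L)=\alpha$. Moreover, for every number field $F$ and every thin set ${\cal T}\subset X(F)$,
$$\lim_{B\to\infty}\frac{\log N(U(F)-{\cal T},L,B)}{\log B}=\alpha.$$}

\pf Take $\lambda$ so large that $\alpha\lambda\ge4$ and that $K_Z+\alpha\lambda R$ is pseudo-effective. By (i) and Proposition 4.2, $L$ is big. By (ii), the class
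$$\alpha L+K_X=\sum(\sigma_e-1)D_e+\pi^*(\Psi+K_Y+\alpha\lambda R_Y)$$
is pseudo-effective. The form in (iii) is non-negative on $\Eff(X)$, positive on $L$ and zero on $\alpha L+K_X$. Hence $a(L)=\alpha$.

For $s>\alpha$ we have
$$sL=\sum\big(\sigma_e+(s-\alpha)\varphi_e\big)D_e+\pi^*\big(\Psi+(s-\alpha)\Theta+s\lambda R_Y\big).$$
The coefficients of the $D_e$ exceed $1$. The function $h_R$ is bounded below on $W^o(F)$. By 6.2, the height of the class on $Y$ at a point $(w_i)\in W^o(F)^I$ is therefore at least
$$\sum_i\big(\epsilon h_{G_0+G_2}(w_i)+4h_R(w_i)\big)-O(1)$$
for some $\epsilon>0$. Proposition 4.3 and (\ref{twists}) show that $\zeta(U,L,s)$ converges. This is the upper bound.

For the lower bound we use \cite{Se}, Theorem 3.5.3: given a thin set and a finite set of places, there is a finite set $S$ of other places such that the thin set is not dense in $X(F_S)$. So there are a non-empty finite set $S$ of finite places and a non-empty open set $\Omega\subset U(F_S)$ disjoint from ${\cal T}$.

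Since $X$ is smooth and rational, $X(F)\cap\Omega$ is Zariski dense, by weak approximation. Choose $x_0$ in this set. The components $w_i$ of $\pi(x_0)$ lift to points $(P_i,Q_i)\in E_{D_i}(F)^2$. Only finitely many torsion points of $E$ have degree at most $4$ over $F$. We may thus choose $x_0$ so that no $P_i$ is torsion. Let $\Omega'$ be given by Proposition 4.4.

For each $i$, the point $bP_i-aQ_i$ is torsion for at most one ratio $(a:b)$. So we can approximate ${\bf v}_i$ by a vector ${\bf v}'_i=c_i(a_i,b_i)$, where $c_i>0$, the numbers $a_i,b_i$ are integers, and $b_iP_i-a_iQ_i\notin E_{D_i}[2]$. By $(*)$ there is a compatible pair $(d',\beta_{{\bf v}'})$ with all $d'_e>0$, as close to $(d,\beta_{\bf v})$ as we please.

Let $\gamma_i:E_{D_i}\to Z$ be the morphism over $F$ induced by $u\mapsto(P_i+a_iu,Q_i+b_iu)$. It sends $0$ to $w_i$. The groups $E_{D_i}(F_S)$ are profinite. Hence there is an integer $\ell\ge1$ such that all the points
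$$y_\tau=\big(\gamma_i(k_{i,\tau}\ell P_i)\big)_{i\in I},\qquad k_{i,\tau}=\Big\lfloor\frac{\tau c_i}{\ell|P_i|}\Big\rfloor,$$
lie in $\Omega'$. We have $|k_{i,\tau}\ell P_i|=\tau c_i+O(1)$. For $M\in\Pic(Z)$ we have
$$h_M(\gamma_i(u))=\beta_{(a_i,b_i)}(M)\,|u|^2+O(1+|u|).$$
Consequently $h_M(y_\tau)=\tau^2\beta_{{\bf v}'}(M)+O(\tau)$ for every $M\in\Pic(Y)$. By Proposition 4.4 the lower limit is at least $\sum d'_e/((d',\beta_{{\bf v}'})\cdot L)$. By (iii) this is arbitrarily close to $\alpha$. \qed

\num{6.4}
To apply the proposition we need an equation of a special shape.

\st{Lemma 6.4}{Let $\alpha>0$ be a real algebraic number. There are rational numbers $0<\alpha_-<\alpha<\alpha_+$ such that $\theta=(\alpha-\alpha_-)/(\alpha_+-\alpha)$ is a root of a polynomial
$$p(z)=c_nz^n+\dots+c_1z-c_0,$$
where $n\ge3$ and $c_0,\dots,c_n$ are positive integers.}

\pf Let $\alpha_2,\dots,\alpha_m$ be the other conjugates of $\alpha$, and put $\theta_j=(\alpha_j-\alpha_-)/(\alpha_+-\alpha_j)$. Let $\alpha_\pm$ tend to $\alpha$ in such a way that $\theta\to0$. Then $\theta_j\to-1$. The polynomial
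$$(z-\theta)(z+1)^2\prod_j(z-\theta_j)\in\Q[z]$$
tends to $z(z+1)^{m+1}$, so its non-constant coefficients are eventually positive. Its constant coefficient is then negative, because $\theta>0$ is a root. Clear denominators. \qed

\num{6.5}
We can now prove our principal result.

\st{Theorem 6.5}{Let $\alpha>0$ be a real algebraic number. There are a smooth projective variety $X$, rational over $\Q$, a big line bundle $L$ with $a(L)=\alpha$, and a dense open $U\subset X$ such that
$$N(U(F)-{\cal T},L,B)=B^{\alpha+o(1)}$$
for every number field $F$ and every thin set ${\cal T}\subset X(F)$. For $\alpha=2+\sqrt2$ one can take $\dim X=3$.}

\pf We verify the hypotheses of Proposition 6.3, first for the threefold. Let $Y=Z$, let $X$ be the $\P^1$-bundle of $M=2(G_0+G_2)$, and put
$$L'=D^++D^-+\pi^*L_0,\qquad L_0=G_0+2G_1-G_2.$$
The quadratic form of $M$ is $2(a^2+b^2)$. That of $L_0$ is $a^2+2ab-b^2$, with eigenvalues $\pm\sqrt2$. For $\alpha=2+\sqrt2$ we have $2(\alpha-1)=\alpha\sqrt2$. So (i) and (ii) follow from
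\begin{align*}
L'&=\tfrac14D^++\tfrac74D^-+\pi^*(L_0+\tfrac34M),\\
\alpha L'&=D^++(2\alpha-1)D^-+\pi^*(\alpha L_0+(\alpha-1)M).
\end{align*}
For (iii) let ${\bf v}$ be a unit eigenvector for $-\sqrt2$, and take $d^+=2$, $d^-=0$. Then $(d,\beta_{\bf v})\cdot L'=2-\sqrt2=2/\alpha$.

Now let $\alpha$ be arbitrary, and take $\alpha_\pm,\theta,p$ from Lemma 6.4. Let $I=\{0,\dots,n-2\}$ and $Y=Z^I$. Put
$$V_i=G_{i,0}\quad(i\in I),\qquad V_{n-1}=G_{n-3,2},\qquad V_n=G_{n-2,2}.$$
Let $M_1,\dots,M_k$ be the classes
$$G_{i,j}-V_{i+j}\quad(i\in I,\ 0\le j\le2)\qquad\mbox{and}\qquad c_nV_n+\dots+c_1V_1-c_0V_0.$$
We write $\equiv$ for congruence modulo their real span. With a common denominator $q$ of $\alpha_\pm$, put
$$M_0=q(\alpha_-V_0+\alpha_+V_1),\qquad L_0=q(V_0+V_1).$$
Let $X$ be the product bundle of $M_0,\dots,M_k$, and for a large integer $\mu$ let
$$L'=\pi^*L_0+\mu D_0^-+\mu\sum_{j\ge1}(D_j^++D_j^-).$$

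(i) We have
$$V_0+V_1\equiv\tfrac12V_0+V_1+\frac1{2c_0}\sum_{l\ge1}c_lV_l.$$
So for small $\epsilon>0$ the class $L_0-\epsilon M_0$ is congruent to a combination of $V_0,\dots,V_n$ with positive coefficients. Each $V_l$ is one of the classes $G_{i,0},G_{i,2}$, and each of these is congruent to some $V_l$. Hence $L_0-\epsilon M_0\equiv\Theta$, where $\Theta$ is a combination of all the $G_{i,0},G_{i,2}$ with positive coefficients. This $\Theta$ is positive. Substituting $\pi^*M_j=D_j^+-D_j^-$, we obtain an expression as in (i). The coefficient of $D_0^+$ is $\epsilon$, and the others are $\mu+O(1)$.

(ii) From the identity
$$z^l-\theta^l-l\theta^{l-1}(z-\theta)=(z-\theta)^2\sum_{i=0}^{l-2}(l-1-i)\theta^{l-2-i}z^i$$
we get
$$p(z)=p'(\theta)(z-\theta)+(z-\theta)^2\sum_{i\in I}b_iz^i,\qquad p'(\theta)>0,\quad b_i\ge0.$$
Apply the linear map $z^l\mapsto V_l$. It sends $p$ to one of the $M_j$, so that
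$$p'(\theta)(\theta V_0-V_1)\equiv\sum_{i\in I}b_i(\theta^2G_{i,0}-2\theta G_{i,1}+G_{i,2}).$$
The right side is semi-positive. Therefore
$$\alpha L_0-M_0=q(\alpha_+-\alpha)(\theta V_0-V_1)\equiv\Psi$$
with $\Psi$ semi-positive. This gives an expression as in (ii). The coefficient of $D_0^+$ is $1$, and the others are $\alpha\mu+O(1)$.

(iii) Take ${\bf v}_i=\theta^{i/2}(1,\theta)$. Then $\beta_{\bf v}(G_{i,j})=\theta^{i+j}$, so $\beta_{\bf v}$ vanishes on $M_1,\dots,M_k$. Let $d_0^+=\beta_{\bf v}(M_0)=q(\alpha_-+\alpha_+\theta)$, and let all other coordinates of $d$ be zero. The pair is compatible, and
$$\frac{\sum d_e}{(d,\beta_{\bf v})\cdot L'}=\frac{\alpha_-+\alpha_+\theta}{1+\theta}=\alpha.$$
\qed

\section{Logarithmic factors}

\num{7.1}
In this section $F=\Q$. Let $f_1,\dots,f_l\in\Z[x_1,\dots,x_m]$ have degree at most two, and put
$$\nu(t)=\#\{x\in\Z^m\mid f_1(x)=\dots=f_l(x)=0,\ |x|\le t\},$$
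where $|\cdot|$ is the Euclidean norm. Heights can impose an equation only up to a bounded error. We therefore pass to a system in which every non-solution produces a large error.

Write $f_j=\sum_ix_ig_{ij}(x)+f_j(0)$, with integral polynomials $g_{ij}$ of degree at most one. Let $Q_1,\dots,Q_k$ be the following polynomials in ${\bf n}=(x,w,z)\in\Z^m\times\Z\times\Z^m$:
$$w-|x|^2,\qquad z_i-wx_i\quad(1\le i\le m),\qquad\sum_iz_ig_{ij}(x)+f_j(0)w\quad(1\le j\le l).$$
They have degree at most two. Put $\Delta({\bf n})=\sum_j|Q_j({\bf n})|$. If $x$ is a solution of the $f_j$, then $\Delta$ vanishes at ${\bf n}(x)=(x,|x|^2,|x|^2x)$.

\st{Lemma 7.1}{There is $c>0$ with the following property. If $\Delta({\bf n})<c|x|$, then $x$ is a solution of the $f_j$ and $|{\bf n}|\ge|x|^3/4$.}

\pf We have $x\ne0$, so $|x|\ge1$. For $c\le\frac12$ we get $w\ge|x|^2/2$ and $|z|\ge(|x|^3-|x|)/2$. Together with $|{\bf n}|\ge|x|$ this gives the second claim. Next,
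$$wf_j(x)=\Big(\sum_iz_ig_{ij}(x)+f_j(0)w\Big)-\sum_i(z_i-wx_i)g_{ij}(x)\ll\Delta({\bf n})|x|.$$
Thus $|f_j(x)|\ll c$, and the integer $f_j(x)$ vanishes if $c$ is small. \qed

\num{7.2}
We now realize the $Q_j$ as heights.

\st{Theorem 7.2}{From $f_1,\dots,f_l$ one can construct a toric bundle $X$ over an abelian variety over $\Q$, and a big line bundle $L$ with $a(L)=1$, such that
$$B\big(1+\nu(c_1(\log B)^{1/6})\big)\ll N(X^o,L,B)\ll B\big(1+\nu(c_2(\log B)^{1/6})\big)$$
for some $c_1,c_2>0$ and all large $B$.}

\pf Let $C$ be the elliptic curve $y^2+y=x^3-x$. The group $C(\Q)$ is infinite cyclic, generated by $P_0=(0,0)$. Put $A=C^{2m+1}$ and identify $A(\Q)$ with $\Z^{2m+1}$.

An integral polynomial $g({\bf n})=\sum a_in_i+b$ defines a morphism $A\to C$, namely $(P_i)\mapsto\sum a_iP_i+bP_0$. The pull-back of the line bundle of the origin has height $\eta g({\bf n})^2+O(1)$, where $\eta>0$ is the canonical height of $P_0$. Twice an integral polynomial of degree at most two is an integral combination of such squares. So there are line bundles $M_0,\dots,M_k$ on $A$, with $M_0$ ample, such that
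$$h_{M_0}({\bf n})=\eta|{\bf n}|^2+O(1),\qquad h_{M_j}({\bf n})=2\eta Q_j({\bf n})+O(1)\quad(j\ge1).$$
Let $X$ be their product bundle and
$$L=D_0^++D_0^-+3\sum_{j\ge1}(D_j^++D_j^-).$$
Since $D_0^++D_0^-=\frac12D_0^++\frac32D_0^-+\frac12\pi^*M_0$, the bundle $L$ is big. The class $L+K_X$ is effective, and $sL+K_X$ has degree $2s-2$ on the lines in the direction of the factor $j=0$. Hence $a(L)=1$. We use the height $h_L=h_0^++h_0^-+3\sum_{j\ge1}(h_j^++h_j^-)$, with $h_j^\pm$ as in 4.3.

Fix ${\bf n}$ and $j$, and put $h=h_{M_j}({\bf n})$. The fiber of $M_j$ has a generator of norm one at all primes, and its real norm is $\exp(-h)$. For $u/v$ times this generator, with coprime integers $u\neq0$ and $v>0$, the definitions give
\begin{equation}\label{line}
h_j^++h_j^-=2\log\max\big(\exp(-h/2)|u|,\ \exp(h/2)\,v\big).
\end{equation}
So the number of points of this line with $h_j^++h_j^-\le\log B'$ is zero if $|h|>\log B'$. Otherwise it lies between two positive absolute multiples of $B'$.

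For the upper bound we first count the factor $j=0$ in this way. For $j\ge1$ we use
$$3(h_j^++h_j^-)\ge2(h_j^++h_j^-)+|h_{M_j}|,$$
which follows from (\ref{deg}), and then Proposition 3.2 with all $\sigma_e=2$. The result is
$$N(X^o,L,B)\ll B\sum_{|{\bf n}|^2\ll\log B}\exp(-2\eta\Delta({\bf n})).$$
For fixed $x$ the map $(w,z)\mapsto(w-|x|^2,z-wx)$ is a bijection of $\Z^{m+1}$. Hence $\sum_{w,z}\exp(-\eta\Delta({\bf n}))\ll1$ uniformly in $x$. The terms with $\Delta({\bf n})\ge c|x|$ therefore contribute $\ll\sum_x\exp(-\eta c|x|)\ll1$ to the sum. In the other terms $x$ is a solution with $|x|^6\ll\log B$, by Lemma 7.1. Each such $x$ contributes $O(1)$.

For the lower bound let $x$ be a solution with $|x|\le c_1(\log B)^{1/6}$. At ${\bf n}(x)$ we have $h_{M_j}=O(1)$ for $j\ge1$, and $|h_{M_0}|\le\frac12\log B$ if $c_1$ is small and $B$ is large. Take $u=v=1$ in the factors $j\ge1$. By (\ref{line}), the factor $j=0$ then gives $\gg B$ points of height at most $B$. Finally, any one fixed fiber contains $\gg B$ such points. \qed

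\num{7.3}
Particular systems give the statements announced in the introduction.

\st{Corollary 7.3}{Among the pairs $(X,L)$ of Theorem 7.2:

a) there is one with $N(U,L,B)\asymp B\log\log B$ for every dense open $U\subset X^o$;

b) for every rational $b>0$ there is one with $N(X^o,L,B)\asymp B(\log B)^b$;

c) no algorithm decides which of them satisfy $N(X^o,L,B)=O(B)$.}

\pf a) For the equation $x_1^2-2x_2^2=1$ we have $\nu(t)\asymp\log t$. It remains to prove the lower bound on a smaller open set $U$. Its complement lies in a divisor of $X$. Outside a proper closed subset $A'\subset A$, this divisor cuts each fiber in a hypersurface of degree at most $\delta$ in each variable, with $\delta$ fixed.

By Faltings' theorem \cite{Fa}, $A'(\Q)$ lies in finitely many translates of proper abelian subvarieties. Subgroups of finite index in $A(\Q)$ are Zariski dense, so $A'(\Q)$ lies in finitely many affine hyperplanes of $\Z^5$. On the conic we have $|x|^2=1+3x_2^2$. The function $1$ and the five coordinates of ${\bf n}(x)$ are thus linearly independent on it. Hence ${\bf n}(x)\notin A'$ for all but finitely many solutions $x$.

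For such $x$, let $v=1$ and let $u$ run through $1,\dots,\delta+1$ in each factor $j\ge1$. For one of these choices the remaining line is not contained in the divisor, so it meets it in at most $\delta$ points. The lower bound follows as before.

b) Write $6b=i/j$ with positive integers $i,j$. Take $i$ independent copies of the system $x_{r+1}=x_1x_r$, $1\le r<j$, in $j$ variables. Then $\nu(t)\asymp t^{i/j}$.

c) Any Diophantine equation can be rewritten as a quadratic system by introducing new variables. After adding one free variable, $\nu$ is bounded if and only if the equation has no integral solution. This is undecidable \cite{Ma}. \qed

\medskip
In case a), partial summation gives $\zeta(U,L,s)\asymp(s-1)^{-1}\log\frac1{s-1}$ as $s\to1^+$. So none of these height zeta functions is meromorphic at its abscissa of convergence.

\section{Some statements on quartic twists}

\num{8.1}
It remains to prove (\ref{twists}). The letter $C$ now denotes constants which may depend on $F$ and $\epsilon$.

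Choose a finite set $S_0$ of places, containing the archimedean places and those above $2$, with the following property. Outside $S_0$ the pair $(Z,R)$ has a smooth projective model, and the $\mu_4$-torsor over $W^o$ extends to the complement of $R$ in this model. For $D\in F^*/F^{*4}$ let ${\mathfrak f}(D)$ be the product of the primes $v\notin S_0$ with $4\nmid{\rm ord}_vD$. Let $\omega({\mathfrak f})$ be the number of prime factors of ${\mathfrak f}$, and ${\rm N}{\mathfrak f}$ its norm.

\st{Lemma 8.1}{a) At most $C4^{\omega({\mathfrak f})}$ classes $D$ have ${\mathfrak f}(D)={\mathfrak f}$.

b) The rank of $E_D(F)$ is at most $2\omega({\mathfrak f}(D))+C$.

c) If $D$ is the class attached to $w\in W^o(F)$, then $\log{\rm N}{\mathfrak f}(D)\le h_R(w)+C$.}

\pf For finite $S\supset S_0$ let $F(S,m)\subset F^*/F^{*m}$ be the group of classes whose valuations outside $S$ are divisible by $m$. It is finite, of order at most $\#F(S_0,m)\cdot m^{\#(S-S_0)}$. This gives a).

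b) Let $S$ consist of $S_0$ and the primes dividing ${\mathfrak f}(D)$. The curve $E_D$ has good reduction outside $S$ and a $2$-isogeny $\phi:E_D\to E_{-4D}$. The cokernels of $\phi$ and of its dual on $F$-points embed into $F(S,2)$ (\cite{Si}, X.4.9). Hence $\#(E_D(F)/2E_D(F))\le\#F(S,2)^2$.

c) Let $v\notin S_0$. If the reduction of $w$ at $v$ does not lie on $R$, then the torsor over $w$ is unramified at $v$, so $4\mid{\rm ord}_vD$. Thus the local height of $w$ with respect to $R$ is at least $\log q_v$ for $v\mid{\mathfrak f}(D)$. It is non-negative at the other places outside $S_0$, and bounded below at the places of $S_0$. \qed

\num{8.2}
We combine the lemma with a packing argument in the Mordell--Weil lattices.

\st{Proposition 8.2}{The series $(\ref{twists})$ converges for every $\epsilon>0$.}

\pf The points of $E_D(F)$ give points of $E$ of degree at most $4$ over $F$. By Northcott's theorem, the torsion subgroup of $E_D(F)$ has bounded order, and the other points satisfy $|P|\ge\delta$, with $\delta>0$ independent of $D$. Let $r$ be the rank of $E_D(F)$. Balls of radius $\delta/2$ around the points of the Mordell--Weil lattice are disjoint. So at most $C(1+2j/\delta)^r$ points have $|P|\le j$. Since $j^r\exp(-\epsilon j^2/4)\le(2r/\epsilon)^{r/2}$, we get
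$$\sum_{P\in E_D(F)}\exp(-\epsilon|P|^2)\le C\sum_{j\ge1}(1+2j/\delta)^r\exp(-\epsilon(j-1)^2)\le C^{r+1}(r+1)^{r/2}.$$

Now fix ${\mathfrak f}$ and put $\omega=\omega({\mathfrak f})$. Every $w$ with class $D$ comes from a pair in $E_D(F)^2$. By (\ref{gram}), Lemma 8.1 and the square of the last estimate, the points with ${\mathfrak f}(D)={\mathfrak f}$ contribute at most
$$C^{\omega+1}(\omega+1)^{2\omega}\,({\rm N}{\mathfrak f})^{-4}$$
to (\ref{twists}). There are at most $[F:\Q]\,t$ primes of norm at most $t$. Hence ${\rm N}{\mathfrak f}\ge\omega!\,[F:\Q]^{-\omega}$, and $(\omega+1)^\omega\le C^{\omega+1}{\rm N}{\mathfrak f}$. The series is therefore bounded by
$$\sum_{{\mathfrak f}\ {\rm squarefree}}C^{\omega({\mathfrak f})+1}({\rm N}{\mathfrak f})^{-2}\le C\prod_v(1+Cq_v^{-2})<\infty.$$
\qed

\end{document}
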